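\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{{\bf Hadamard Quotients in Several Variables}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
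\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Pisot conjectured, and Pourchet and van der Poorten proved, that the
termwise quotient of two rational series in one variable is rational
if its coefficients lie in a finitely generated ring. We prove this in
any number of commuting variables, for an arbitrary rational dividend
and any divisor whose denominator is a product of univariate
polynomials. The unrestricted statement is false. Among divisors whose
denominator is a product of binomials, our condition is necessary as
well as sufficient.
\end{abstract}

\section{Introduction}

When is the termwise quotient of two rational power series again
rational? Is it enough that its coefficients be integers? We study these
questions for series in $d$ commuting variables over an algebraically
closed field $k$ of characteristic zero. We write
\begin{equation}\label{fgh}
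f=\sum_{n\in\N^d}a(n)\,x^n,\qquad
g=\sum_{n\in\N^d}b(n)\,x^n,\qquad
h=\sum_{n\in\N^d}\frac{a(n)}{b(n)}\,x^n .
\end{equation}

\begin{definition}
A power series is {\it rational} if it equals $P/Q$ for polynomials $P,Q$
with $Q(0)\neq0$. It is {\it recognizable} if one can take
$Q=q_1(x_1)\cdots q_d(x_d)$. Let $g$ be rational with $b(n)\ne0$ for all
$n\in\N^d$. We call $g$ a {\it Pisot divisor} if $h$ is rational whenever
$f$ is rational and the quotients $a(n)/b(n)$ lie in a finitely generated
subring of $k$.
\end{definition}

The coefficients of a rational series always lie in such a subring. For
$d=1$, Pisot conjectured that every rational $g$ with non-zero
coefficients is a Pisot divisor. P\'olya \cite{polya} treated $b(n)=n+1$,
and Cantor \cite{cantor} treated all polynomials $b$. The full conjecture
is the Hadamard Quotient Theorem of Pourchet \cite{pourchet} and van der
Poorten \cite{vdp}; see Rumely's account \cite{rumely}. Corvaja and
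Zannier \cite{cz} studied divisibility for infinitely many $n$ only, and
Dimitrov \cite{dimitrov} studied algebraic dividends, both in one
variable. The analogue of Pisot's conjecture in several variables was
taken up by Necer \cite{necer}, who derived two partial answers from the
theorems of van der Poorten and Cantor.

The ballot numbers give a first example for $d=2$. For $b(n)=n_1+1$ and
$a(n)=(n_1-n_2+1)\binom{n_1+n_2}{n_1}$ we find
$$
f=\frac{1-2x_2}{(1-x_1-x_2)^2},\qquad
h=\frac{1-2x_2}{(1-x_2)(1-x_1-x_2)} .
$$
On the other hand, all coefficients of
\begin{equation}\label{counter}
g=\frac1{(1-x_1)(1-x_2)}-\frac2{1-x_1x_2}
\end{equation}
are $\pm1$, and dividing $f=1/(1-x_1-x_2)$ by it gives
$h=f-2(1-4x_1x_2)^{-1/2}$. So the conjecture does not extend to all pairs
of rational series. Termwise multiplication by (\ref{counter}) already
destroys rationality, whereas multiplication by a recognizable series
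preserves it. Our first theorem says that division does too, with no
condition on the denominator of $f$.

\begin{theorem}\label{main}
Every recognizable series with non-zero coefficients, in any number of
variables, is a Pisot divisor.
\end{theorem}

To our knowledge this is new even when $d=2$ and $b$ is a general
polynomial. Our second theorem shows that (\ref{counter}) is no accident.

\begin{theorem}\label{second}
Let $g$ have non-zero coefficients and a denominator which is a product
of binomials $1-\zeta x^\alpha$. Then $g$ is a Pisot divisor if and only
if $g$ is recognizable.
\end{theorem}

The obvious approach to Theorem \ref{main} is to fix one index $n_i$ and
use induction. This shows that all coordinate slices of $h$ are rational.
But the same is true of $(1-4x_1x_2)^{-1/2}$, so more is needed. We regard
$h$ as a function of one variable over a field of Puiseux series in the
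other variables. It is defined outside a large disc, and we continue it
into smaller and smaller discs around the poles of $f$. Each step requires
the rationality of a family of series in one variable. At some radii this
comes from the Hadamard Quotient Theorem. At the others it comes from the
Lindemann--Weierstrass Theorem.

Section 2 collects these one-variable tools. Section 3 contains the formal
part of the continuation and Section 4 the arithmetic part, ending with
the proof of Theorem \ref{main}. Theorem \ref{second} is proved in
Section 5.

\section{One variable}

An {\it exponential polynomial} on $\Z^d$ is a finite sum
$\sum_i p_i(n)\gamma_i^n$, with polynomials $p_i$ and distinct {\it bases}
$\gamma_i\in(k^*)^d$. For $d=1$ its {\it order} is $\sum_i(1+\deg p_i)$.
We use the following three theorems.

\begin{itemize}
\item[(HQ)] Let $\sum a(j)t^j$ and $\sum b(j)t^j$ be rational. Suppose
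that, for all large $j$, we have $b(j)\neq 0$ and $a(j)/b(j)$ lies in a
fixed finitely generated subring of $k$. Then these quotients are the
coefficients of a rational series \cite{vdp,rumely}.
\item[(Z)] If the bases of a non-zero exponential polynomial on $\Z$ lie
in a torsion-free subgroup of $\C^*$, then its number of zeros is bounded
in terms of its order alone \cite{schmidt}.
\item[(LW)] The exponentials of distinct algebraic numbers are linearly
independent over $\Qb$ (Lindemann--Weierstrass).
\end{itemize}

The link between (LW) and rational solutions of differential equations,
used in part (b) below, is due to B\'ezivin and Robba \cite{br}; see also
\cite{bbr}.

\begin{lemma}\label{onevar}
Let $\varphi=\sum_{j\ge1}u_jz^{-j}$ converge near $z=\infty$, with
coefficients in a finitely generated subring of $\Qb\subset\C$.
\begin{itemize}
\item[(a)] Let $\lambda\ne0$ be an exponential polynomial over $\Qb$ with
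bases in a torsion-free group $G$. If $\psi=\sum\lambda(j)u_jz^{-j}$ is
rational, then so is $\varphi$, and each non-zero pole of $\varphi$ is a
$G$-multiple of a pole of $\psi$.
\item[(b)] Let $0\ne q\in\Qb[T]$. If $\psi=q(\partial_z)\varphi$ is
rational, then so is $\varphi$, and each pole of $\varphi$ is a pole of
$\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Rationality follows from (Z) and (HQ). For large $j$, the sequence
$u_j$ is then an exponential polynomial whose bases are the non-zero poles
of $\varphi$. Group its terms by cosets of $G$. Multiplication by
$\lambda$ respects the grouping, and it kills no group because $\Qb[j][G]$
is a domain.

(b) The entire function $\Phi(\xi)=\sum u_j\xi^{j-1}/(j-1)!$ satisfies
$$q(-\xi)\,\Phi(\xi)\ =\ \sum_iP_i(\xi)\exp(z_i\xi),$$
where the $z_i\in\Qb$ are the poles of $\psi$ and $P_i\in\Qb[\xi]$. If
$\xi_0\neq0$ is a root of $q(-\xi)$, then (LW) gives $P_i(\xi_0)=0$ for
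all $i$, and we cancel $\xi-\xi_0$. Repeating this, we find that some
derivative $\partial_z^t\varphi$ is rational. Part (a), with
$\lambda(j)=j(j+1)\cdots(j+t-1)$, shows that $\varphi$ is rational.
Finally, $q(\partial_z)$ raises the order of each pole by exactly
$\deg q$.
\end{proof}

\section{Principal parts}

In this section we study the equation $b\cdot h=f$ formally. We work over
$\Qb$, take $d\ge2$, and use the variables $x=(x_1,\dots,x_{d-1})$ and
$y=1/x_d$.

Fix an exponential polynomial $b$ on $\Z^d$ such that the coordinates of
its bases generate a torsion-free group $G$. By choosing compatible roots
of a basis of $G$, we embed $G\otimes\Q$ in $\Qb^*$. The bases of $b$
become characters $\chi:\Q^d\to G\otimes\Q$, and
$b=\sum_\chi p_\chi\chi$ becomes a function on $\Q^d$. Let $\delta$ bound
the degrees of the $p_\chi$, and let $\Gamma$ be the group generated by
these characters. For a subspace $W\subseteq\Q^d$, let $\Gamma_W$ be the
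subgroup of characters that are trivial on $W$. The quotient
$\Gamma/\Gamma_W$ is torsion-free, so it is a lattice.

Choose $\omega\in\R_{>0}^{d-1}$ with $\Q$-linearly independent
coordinates, and order the vectors $m\in\Q^{d-1}$ by $\omega\cdot m$. A
subset of $\Q^{d-1}$ is {\it conic} if it lies in finitely many translates
of a monoid generated by finitely many positive vectors. Such a set has
only finitely many elements below any bound. The series $\sum c_mx^m$ over
$\Qb$ with conic support form an algebraically closed field $K$; see
\cite[Chapter 3]{hoeven}, and \cite{mcdonald,ai} for related
constructions. For $\beta\in K$ we write $\beta_{<\nu}$ and
$\beta_{\le\nu}$ for its truncations at $\nu\in\Q^{d-1}$.

Let $\cP=y^{-1}K[[y^{-1}]]$. We let $b$ act on $\cP$ by multiplying
$x^my^l$ by $b(m,l)$. Thus
$$b\ =\ \sum_\chi p_\chi(\theta)\,\sigma_\chi ,$$
where $\theta=(x_1\partial_1,\dots,x_{d-1}\partial_{d-1},y\partial_y)$ and
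$\sigma_\chi$ multiplies $x^my^l$ by $\chi(m,l)$.

Given a {\it center} $\tau=\sum\tau_\mu x^\mu\in K$, every $u\in\cP$ has a
unique {\it $\tau$-expansion}
$$u\ =\ \sum_{l<0}\sum_m u_{m,l}\,x^m(y-\tau)^l .$$
Its set of exponents $(m,l)$ is denoted by $\supp_\tau u$. We have
$\sigma_\chi(y-\tau)=\chi(0,1)\,(y-\chi\tau)$, where
$\chi\tau:=\sum\chi(\mu,-1)\tau_\mu x^\mu$. This defines an action of
$\Gamma$ on centers, and $\supp_{\chi\tau}(\sigma_\chi u)=\supp_\tau u$.

For a {\it radius} $\nu\in\Q^{d-1}$ we set $\ord_\nu(m,l)=m+l\nu$. Let
$\cA(\tau,\nu)$ be the space of all $u\in\cP$ such that
$\ord_\nu(\supp_\tau u)$ is conic. In the coordinate $z=(y-\tau)/x^\nu$,
these are the series
\begin{equation}\label{slices}
u\ =\ \sum_m\varphi_m(z)\,x^m,\qquad \varphi_m\in z^{-1}\Qb[[z^{-1}]],
\end{equation}
where $m$ runs over a conic set. They should be viewed as functions
outside a disc around $\tau$, which shrinks as $\nu$ grows. We call the
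$\varphi_m$ the {\it slices} of $u$. Let $\cA^\circ(\tau,\nu)$ be the
subspace where all slices are polynomials in $1/z$. The definitions and
the binomial series give
\begin{equation}\label{inclusions}
\begin{array}{ll}
\cA(\tau,\nu')\subseteq\cA^\circ(\tau,\nu)&\hbox{ if }\ \nu<\nu',\\[2pt]
\cA(\tau,\nu)=\cA(\beta,\nu)&\hbox{ if }\ \tau_{<\nu}=\beta_{<\nu}.
\end{array}
\end{equation}

We now fix a $\Gamma$-orbit $\cO$ of centers. All $\tau\in\cO$ have the
same support. Let $W\subseteq\Q^d$ be the span of the vectors $(\mu,-1)$
with $\mu$ in this support. The stabilizer of $\tau$ is $\Gamma_W$, so a
choice of base point identifies $\cO$ with the lattice $\Gamma/\Gamma_W$.
We consider families $(f_\tau)$ and $(h_\tau)$ in $\cP$, indexed by $\cO$
and with finitely many non-zero members, such that
\begin{equation}\label{system}
\sum_\chi p_\chi(\theta)\,\sigma_\chi\,h_{\chi^{-1}\tau}\ =\ f_\tau
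\qquad\hbox{for all }\tau\in\cO .
\end{equation}
This system implies $b\cdot\sum h_\tau=\sum f_\tau$.

We first express $\theta$ in the coordinates $x$ and $s=y-\tau$. For a
linear form $\lambda$ on $\Q^d$, the chain rule gives
\begin{equation}\label{chain}
\lambda(\theta)\ =\ E_\lambda-\sum_\mu\lambda(\mu,-1)\,\tau_\mu\,
x^\mu\partial_s ,
\end{equation}
where $E_\lambda$ multiplies $x^ms^l$ by $\lambda(m,l)$. Consequently, an
exponential polynomial on $\Q^d/W$ with characters in $\Gamma_W$
multiplies $x^ms^l$ by its value at $(m,l)$.

Run through the support of $\tau$ in increasing order, and retain $\mu$ if
$(\mu,-1)$ is independent of its predecessors. This yields
$\mu_1<\dots<\mu_r$ and a basis $\varepsilon_i=(\mu_i,-1)$ of $W$. Choose
linear forms $\lambda_1,\dots,\lambda_r$ on $\Q^d$ dual to this basis, and
put $\vartheta_i=\lambda_i(\theta)$ and
$X_i=-\tau_{\mu_i}x^{\mu_i}\partial_s$. For $\alpha\in\N^r$, the operator
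$X^\alpha$ shifts exponents by
$\varepsilon(\alpha)=\sum\alpha_i\varepsilon_i$, and it kills no monomial
$x^ms^l$ with $l<0$. We have $\lambda_i(\mu,-1)=0$ for every exponent
$\mu<\mu_i$ of $\tau$. Hence (\ref{chain}) shows that
\begin{equation}\label{leading}
\vartheta^\alpha\ =\ X^\alpha+\hbox{terms that shift exponents by }
\varepsilon(\alpha)+\eta ,
\end{equation}
where $\eta$ runs over non-empty sums of elements of
$$\cH\ =\ \{-\varepsilon_1,\dots,-\varepsilon_r\}\ \cup\
\{(\mu-\mu_i,0)\,:\,\mu\in\supp\tau,\ \mu>\mu_i,\ 1\le i\le r\}.$$

A radius $\nu$ is {\it critical} for $\cO$ if
$\ord_\nu\varepsilon(\alpha)=\ord_\nu\varepsilon(\alpha')$ for some
$\alpha\ne\alpha'$ with $|\alpha|,|\alpha'|\le\delta$. In that case
$\varepsilon(\alpha)-\varepsilon(\alpha')$ is a non-zero multiple of
$(\nu,-1)$, so
\begin{equation}\label{tie}
|\alpha|\ne|\alpha'|\qquad\hbox{and}\qquad(\nu,-1)\in W .
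\end{equation}
There are finitely many critical radii, and they depend only on
$\mu_1,\dots,\mu_r$.

Next we make (\ref{system}) triangular. Let $\Lambda$ be a coset of a
subspace $W'\supseteq W$. Write $u^\Lambda$ for the part of the
$\tau$-expansion of $u$ with exponents in $\Lambda$. This is also the part
of the $0$-expansion with exponents in $\Lambda$, because $x^m(y-\tau)^l$
expands into monomials with exponents in $(m,l)+W$. Therefore
(\ref{system}) splits into one system for each coset $\Lambda$.

For $\kappa\in\Gamma/\Gamma_W$ let
$b_\kappa=\sum_{\chi\in\kappa}p_\chi\chi$. We call $\Lambda$ {\it null} if
$b$ vanishes identically on $\Lambda$. Distinct classes $\kappa$ give
distinct characters of $W$, so every $b_\kappa$ then vanishes on
$\Lambda$. Deleting the parts $h_\tau^\Lambda$ for all null cosets
$\Lambda$ of $W'$ therefore turns a solution of (\ref{system}) into
another solution. We say that the new solution is {\it $W'$-pruned}.

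Suppose that $\Lambda$ is not null. Choose a translation-invariant total
order on $\Gamma/\Gamma_W$. Let $\kappa_0$ be the largest class such that
$b_{\kappa_0}$ is not zero on $\Lambda$, and pick $\chi_0\in\kappa_0$. We
can write $\chi_0^{-1}b_{\kappa_0}=\sum_{|\alpha|\le\delta}
c_\alpha\lambda_1^{\alpha_1}\cdots\lambda_r^{\alpha_r}$, where the
$c_\alpha$ are exponential polynomials on $\Q^d/W$, not all zero on
$\Lambda$. The equation of (\ref{system}) indexed by $\kappa_0\tau$
becomes
\begin{equation}\label{triangular}
\sum_\alpha c_\alpha\vartheta^\alpha\,h_\tau^\Lambda\ =\ w_\tau\ :=\
\sigma_{\chi_0}^{-1}\Bigl(f^\Lambda_{\kappa_0\tau}
-\sum_{\kappa<\kappa_0}b_\kappa\cdot h^\Lambda_{\kappa^{-1}\kappa_0\tau}
\Bigr).
\end{equation}
The series $w_\tau$ involves $h_{\tau'}$ only for centers $\tau'>\tau$.

\begin{lemma}\label{support}
Let $\nu<\nu'\le\infty$, with $\mu_i\le\nu$ for all $i$, and suppose that
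no critical radius lies strictly between $\nu$ and $\nu'$. Let $(h_\tau)$
be a $W$-pruned solution of (\ref{system}) with
$h_\tau\in\cA^\circ(\tau,\nu)$ for all $\tau$.
\begin{itemize}
\item[(a)] Suppose that the centers are finite sums, $\nu'\ne\infty$, and
$f_\tau\in\cA(\tau,\nu')$ for all $\tau$. Then $h_\tau\in\cA(\tau,\nu')$
for all $\tau$.
\item[(b)] Suppose that $\nu'=\infty$ and each $f_\tau$ is a polynomial in
$1/(y-\tau)$ of degree at most $M$. Then each $h_\tau$ is such a
polynomial of degree at most $M+N\delta$, where $N$ is the number of
non-zero $h_\tau$.
\item[(c)] Every $\tau$ with $h_\tau\ne0$ lies in the convex hull, in the
lattice $\cO$, of the points $\kappa^{-1}\tau'$ with $b_\kappa\ne0$ and
$f_{\tau'}\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $\eta\in\Q^d$ {\it increasing} if $\ord_\rho\eta>0$ whenever
$\nu<\rho<\nu'$. The elements of $\cH$ are increasing. For
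$\alpha\neq\alpha'$ with $|\alpha|,|\alpha'|\le\delta$, one of the two
vectors $\pm(\varepsilon(\alpha)-\varepsilon(\alpha'))$ is increasing,
since there is no critical radius in the interval. Let $\cD$ consist of
$\cH$ and these increasing differences.

Fix a coset $\Lambda$ of $W$ that is not null, and put
$u=h_\tau^\Lambda$. The $c_\alpha$ are constant on $\Lambda$. Among the
$\alpha$ with $c_\alpha\ne0$ there is one, $\alpha_0$, such that
$\varepsilon(\alpha)-\varepsilon(\alpha_0)$ is increasing for all the
others. Let $e\in\supp_\tau u$, and compare coefficients at
$e+\varepsilon(\alpha_0)$ in (\ref{triangular}). By (\ref{leading}),
either $e+\varepsilon(\alpha_0)\in\supp_\tau w_\tau$, or $e=e_1+\eta$ with
$e_1\in\supp_\tau u$ and $\eta$ a non-empty sum of elements of $\cD$. In
the second case we repeat the argument with $e_1$. The points
$e,e_1,e_2,\dots$ are distinct, and $\ord_\nu e_i\le\ord_\nu e$. Since
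$u\in\cA^\circ(\tau,\nu)$, only finitely many points of $\supp_\tau u$
satisfy this inequality. The process therefore stops, and
\begin{equation}\label{descent}
\supp_\tau h_\tau^\Lambda\ \subseteq\
\supp_\tau w_\tau-\varepsilon(\alpha_0)+\N\cD .
\end{equation}
By the definition of $w_\tau$, we also have
\begin{equation}\label{rhs}
\supp_\tau w_\tau\ \subseteq\ \supp_{\kappa_0\tau}f_{\kappa_0\tau}\ \cup
\bigcup_{\tau'>\tau,\ |\alpha|\le\delta}
\bigl(\supp_{\tau'}h^\Lambda_{\tau'}+\varepsilon(\alpha)+\N\cD\bigr).
\end{equation}

We apply these inclusions in turn, at most $N$ times. This shows that
$\supp_\tau h_\tau$ lies in $\bigcup_{\tau'}\supp_{\tau'}f_{\tau'}+F+\N\cD$.
Here $F$ is the finite set of sums of at most $2N$ vectors
$\pm\varepsilon(\alpha)$, which does not depend on $\Lambda$. In case (a),
the set $\cD$ is finite and $\ord_{\nu'}\ge0$ on $\cD$. This proves (a).

In case (b), the vector $-\varepsilon(\alpha_0)$ and all elements of $\cD$
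have non-negative last coordinate. So (\ref{descent}) does not raise the
pole order, and (\ref{rhs}) raises it by at most $\delta$. This proves
(b).

For (c), let $\tau$ be a vertex of the convex hull of
$\{\tau':h_{\tau'}^\Lambda\ne0\}$. Choose the order so that $\tau$ is the
largest element of this set. Then
$w_\tau=\sigma_{\chi_0}^{-1}f^\Lambda_{\kappa_0\tau}$, and this is
non-zero by (\ref{descent}).
\end{proof}

\section{The quotient theorem}

We keep the notation of Section 3 and add the arithmetic hypothesis. A
$\tau$-expansion is {\it tame} if there are a number field, a finite set
$S$ of its places containing the archimedean ones, and a constant $C$,
such that all coefficients $u_{m,l}$ are $S$-integers and
$$|u_{m,l}|_v\ \le\ C^{1+|m|+|l|}\qquad\hbox{for all }v\in S.$$
Here $|m|$ is the $\ell^1$-norm. We enlarge the field, $S$ and $C$ freely.

Fix $f\in y^{-1}\Qb[[x,y^{-1}]]$ which is a rational series in $x$ and
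$y^{-1}$. Over $K$, it is the sum of its principal parts at finitely many
{\it poles} $y=\beta$. Let $\cO$ be an orbit of centers whose exponents are
all smaller than $\nu$. These centers are finite sums. For $\tau\in\cO$,
let $f_\tau$ be the sum of the principal parts of $f$ at the poles with
$\beta_{<\nu}=\tau$. Then $f_\tau\in\cA(\tau,\nu)$ by (\ref{inclusions}).
A {\it tame solution at $(\cO,\nu)$} is a solution of (\ref{system}) in
which each $h_\tau$ lies in $\cA(\tau,\nu)$ and has a tame
$\tau$-expansion.

We shall move a tame solution past the radius $\nu$ by locating the poles
of its slices. Expansions into slices are used in a similar way in
\cite[Section 3]{cds} to follow the poles of rational hypergeometric
functions. Put
$$W'\ =\ W+\Q\cdot(\nu,-1).$$
The exponents of a term $\varphi_m(z)x^m$ in (\ref{slices}) all lie in the
coset $(m,0)+W'$. Pruning with respect to $W'$ thus deletes entire slices,
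and it preserves tameness.

\begin{lemma}\label{rational}
All slices of a $W'$-pruned tame solution at $(\cO,\nu)$ are rational
functions of $z$, and their poles lie in one finite set.
\end{lemma}

\begin{proof}
If $\beta_{\le\nu}=\tau+\zeta x^\nu$, then the slices of the principal
part at $\beta$ are polynomials in $1/(z-\zeta)$, by (\ref{inclusions}).
Let $\Pi$ consist of $0$ and all numbers $\chi(\nu,-1)\zeta$, where
$\chi\in\Gamma$ and $\zeta$ arises in this way from a pole of $f$. The set
$\Pi$ lies in a number field. Call a slice {\it good} if it is rational
with poles in $\Pi$. On slices, $E_\lambda$ acts as a combination of $1$
and $z\partial_z$, the operator $x^\mu\partial_s$ equals
$x^{\mu-\nu}\partial_z$, and $\sigma_\chi$ multiplies poles by
$\chi(\nu,-1)$. All these operators preserve goodness.

Fix a coset $\Lambda$ of $W'$ that is not null. We show that the slices
$\varphi_m$ of $h_\tau^\Lambda$ are good, by descending induction over the
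finitely many $\tau$ with $h_\tau\ne0$, and for fixed $\tau$ by ascending
induction on $m$. The first induction hypothesis implies that all slices
of $w_\tau$ are good.

Among the $\alpha$ such that $c_\alpha$ is not zero on $\Lambda$, let $I$
be the set of those minimizing $\ord_\nu\varepsilon(\alpha)$. Since
$\mu_i<\nu$ for all $i$, we have $\ord_\nu>0$ on $\cH$. By (\ref{leading})
and (\ref{triangular}), the single slice
\begin{equation}\label{lead}
\sum_{\alpha\in I}c_\alpha X^\alpha\bigl(\varphi_m(z)\,x^m\bigr)
\end{equation}
equals a slice of $w_\tau$ minus finitely many terms derived from the
slices $\varphi_{m'}$ with $m'<m$. Hence it is good. By tameness,
$\varphi_m=\sum u_jz^{-j}$ satisfies the hypotheses of Lemma
\ref{onevar}. There are two cases.

Suppose $W'=W$. Then the $c_\alpha$ are constant on $\Lambda$. By
(\ref{tie}), the numbers $|\alpha|$ for $\alpha\in I$ are distinct. Up to
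a monomial in $x$, the expression (\ref{lead}) is therefore
$q(\partial_z)\varphi_m$ with $q\neq0$. Lemma \ref{onevar}(b) shows that
$\varphi_m$ is good.

Suppose $W'\ne W$. Then $I=\{\alpha\}$ by (\ref{tie}). Up to a non-zero
constant and a monomial in $x$ and $z$, the expression (\ref{lead}) is
$\sum\lambda(j)u_jz^{-j}$ with
$$\lambda(j)\ =\ c_\alpha(m+j\nu,-j)\cdot j(j+1)\cdots(j+|\alpha|-1).$$
The points $(m+t\nu,-t)$ with $t\in\Q$ cover $\Lambda/W$, and distinct
characters $\Q\to G\otimes\Q$ remain distinct on $\Z$. So $\lambda\ne0$,
and Lemma \ref{onevar}(a) shows that $\varphi_m$ is good.

Finally, tameness gives $|u_j|_v\le C^{1+|m|+j}$ for $v\in S$, with $C$
independent of $m$. Every pole $\zeta$ of every slice therefore satisfies
$|\zeta|_v\le C$ for $v\in S$, and $|\zeta|_v\le1$ for $v\notin S$. A
number field has only finitely many such elements.
\end{proof}

\begin{lemma}\label{step}
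Suppose there is a tame solution at $(\cO,\nu)$. Let $\cO'$ be the orbit
of $\tau+\zeta x^\nu$, for some $\tau\in\cO$ and $\zeta\in\Qb$. Let
$\nu'>\nu$ be such that no critical radius of $\cO'$, and no exponent of a
pole of $f$, lies strictly between $\nu$ and $\nu'$. Then there is a tame
solution at $(\cO',\nu')$.
\end{lemma}

\begin{proof}
We may assume that the given solution is $W'$-pruned. By Lemma
\ref{rational}, the slices of $h_\tau$ have partial fraction
decompositions $\varphi_m=\sum_{\zeta\in Z}\varphi_{m,\zeta}$. Here $Z$ is
a fixed finite set containing $0$, and $\varphi_{m,\zeta}$ is the
principal part at $z=\zeta$. Put $\varphi_{m,\zeta}=0$ for
$\zeta\notin Z$. For $\tau'=\tau+\zeta x^\nu$ define
$$h'_{\tau'}\ =\ \sum_m\varphi_{m,\zeta}(z)\,x^m\ \in\
\cA^\circ(\tau',\nu).$$
Let $f'_{\tau'}$ be the sum of the principal parts of $f$ at the poles
with $\beta_{\le\nu}=\tau'$. Taking principal parts in each slice of
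(\ref{system}), we see that $h'$ and $f'$ satisfy (\ref{system}) on every
orbit of the new centers. The subspace attached to such an orbit is $W'$
if $\zeta\ne0$, and it is $W$ if $\zeta=0$. Let $h''$ be obtained from
$h'$ by pruning with respect to these subspaces. This changes only the
members with $\zeta=0$.

Each pole satisfies $\beta_{\le\nu}=\beta_{<\nu'}$. Hence $f'$ is the
required right-hand side at $(\cO',\nu')$, and Lemma \ref{support}(a)
gives $h''_{\tau'}\in\cA(\tau',\nu')$ for $\tau'\in\cO'$. It remains to
show that $h'$, and hence $h''$, is tame.

We first bound pole orders. For some $\nu''>\nu$ close to $\nu$, Lemma
\ref{support}(a) applies to all of the finitely many orbits on which
$h''\ne0$. Hence $m-j(\nu''-\nu)$ is bounded below on the terms
$(z-\zeta)^{-j}x^m$ of $h''$. All these terms therefore have $j\le M_m$,
for positive integers $M_m=O(1+|m|)$.

The part $\varphi_{m,0}$ may contain further terms $z^{-j}$, but only if
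$(m+j\nu,-j)+W$ is null. If $\varphi_m\ne0$, then $(m,0)+W'$ is not null.
So there is $e\in(m,0)+W$ such that $j\mapsto b(e+j(\nu,-1))$ is a
non-zero exponential polynomial. It vanishes at all the indices $j$ in
question, and its order is bounded independently of $m$. By (Z), so is the
number of these indices.

Put $R(z)=\prod_{\zeta\in Z\setminus\{0\}}(z-\zeta)$, and write
$$\varphi_m=\sum_{j\geq 1} u_jz^{-j},\qquad
\sum_{\zeta\ne0}\varphi_{m,\zeta}=\sum_{j\ge1}\tilde u_jz^{-j}.$$
By the last two paragraphs, there is a positive integer $J=O(1+|m|)$ such
that $\tilde u_j=u_j$ for $J\le j<J+M_m\deg R$. We have
$$\sum_{i\ge0}\tilde u_{J+i}\,z^{-i-1}\ =\ \frac{P_m(z)}{R(z)^{M_m}},
\qquad \deg P_m<M_m\deg R .$$
The coefficients of $P_m$ are obtained by convolving those of $R^{M_m}$
with these $M_m\deg R$ values $u_j$. Enlarge $S$ so that all differences
of distinct elements of $Z$ are $S$-units. Then the coefficients of $P_m$
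are $S$-integers, bounded by $C^{1+|m|}$ at the places of $S$.

For $\zeta\ne0$, the function $\varphi_{m,\zeta}$ is the principal part at
$\zeta$ of $z^{1-J}P_m/R^{M_m}$. Its coefficients are the first $M_m$
Taylor coefficients at $\zeta$ of
$$z^{1-J}\,P_m(z)\prod_{\zeta'\in Z\setminus\{0,\zeta\}}
(z-\zeta')^{-M_m}.$$
Since $J+M_m=O(1+|m|)$, these are again $S$-integers bounded by
$C^{1+|m|}$. It follows that the $\tilde u_j$, and hence the coefficients
$u_j-\tilde u_j$ of $\varphi_{m,0}$, are $S$-integers bounded by
$C^{1+|m|+j}$. As $(z-\zeta)^{-j}x^m=x^{m+j\nu}(y-\tau')^{-j}$, each
$h'_{\tau'}$ has a tame $\tau'$-expansion.
\end{proof}

The next statement allows $b$ to have zeros. Its last assertion will let
us pass from $\Qb$ to an arbitrary field.

\begin{prop}\label{continuation}
Suppose $b\cdot h=f$, where $h\in y^{-1}\Qb[[x,y^{-1}]]$ has coefficients
in a finitely generated ring. Let $0\ne Q\in\Qb[x,y]$ be a denominator of
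$f$, with irreducible factors $Q_i$. Then there is $H\in\cP$ such that
$$b\cdot H=f\quad\hbox{and}\quad DH\in K[y],\qquad\hbox{where }\
D=\prod_{\chi\in B}(\sigma_\chi Q)^M .$$
The finite set $B\subseteq\Gamma$ and the integer $M$ depend only on
$\delta$, $\deg Q$, the set of characters in $b$, and the subsets
$\Gamma_{ij}=\{\chi:\sigma_\chi Q_i\in\Qb^*Q_j\}$ of the abstract group
$\Gamma$.
\end{prop}

\begin{proof}
Delete the terms of $h$ at whose exponents $b$ vanishes. For suitable $S$,
the coefficients of $f$ and the values of $b$ on $\Z^d$ are $S$-integers
of at most exponential growth at each place of $S$. The product formula
bounds the non-zero values $|b(m,l)|_v$ from below by $C^{-1-|m|-|l|}$. So
the $0$-expansion of $h$ is tame.

Consider all exponents of the poles of $f$, together with all critical
radii of the poles and of their truncations. There are finitely many such
radii, because the sequence $\mu_1,\mu_2,\dots$ of a truncation of $\beta$
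is an initial segment of that of $\beta$. We can therefore include all
these vectors in an unbounded sequence $\nu_0<\nu_1<\cdots$ with
$\nu_0\le0$. Then $h$ is a tame solution at $(\{0\},\nu_0)$. By Lemma
\ref{step} and induction, there is a tame solution at
$(\Gamma\beta_{<\nu_t},\nu_t)$ for every pole $\beta$ and every $t$.

For large $t$, truncation at $\nu_t$ is injective on the union of the
orbits of the poles. Indeed, $\beta$ and $\beta_{<\nu_t}$ eventually have
the same stabilizer. From then on, for each pole $\beta'$, at most one
element of $\Gamma\beta$ has the same truncation as $\beta'$. If this
element is not $\beta'$, then a larger $t$ separates the two.

Fix such a $t$, with $\nu_{t-1}$ larger than all critical radii and all
$\mu_i$ of the poles. Truncation identifies $\Gamma\beta$ with
$\Gamma\beta_{<\nu_t}$. Our tame solution becomes a solution of
(\ref{system}) on the orbit $\Gamma\beta$, in which $f_\tau$ is the
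principal part of $f$ at the single point $\tau$. By (\ref{inclusions}),
its members lie in $\cA^\circ(\tau,\nu_{t-1})$. We prune it and apply
Lemma \ref{support}(b). The resulting $h_\tau$ are polynomials in
$1/(y-\tau)$. Let $H$ be their sum over all orbits of poles. Then
$b\cdot H=f$.

To bound the denominator, let the pole $\beta$ be a root of $Q_i$. Then
$\chi\beta$ is a root of the irreducible polynomial $\sigma_\chi Q_i$. So
the stabilizer $\Gamma_W$ of $\beta$ lies in $\Gamma_{ii}$. It has finite
index there, since $\Gamma_{ii}$ permutes the roots of $Q_i$. As
$\Gamma/\Gamma_W$ is torsion-free, $\Gamma_W=\Gamma_{ii}$. Moreover, if
$\chi\beta$ is a pole of $f$, then $\chi\in\Gamma_{ij}$ for some $j$, and
each non-empty $\Gamma_{ij}$ is a coset of $\Gamma_{ii}$. Lemma
\ref{support}(c) now confines the poles of $H$ in $\Gamma\beta$ to a
finite subset of $\Gamma/\Gamma_{ii}$ that depends only on the listed
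data. Let $B$ contain representatives of these subsets for all $i$. By
Lemma \ref{support}(b), we may take $M=\deg Q+|B|\delta$.
\end{proof}

We need one standard fact on specializations \cite{rumely}, which is also
used in \cite{cz}. Let $A$ be a finitely generated domain of
characteristic zero, $U\subseteq A^*$ a finitely generated torsion-free
group, and $0\ne t\in A$. Then some homomorphism $\phi:A\to\Qb$ is
injective on $U$ and has $\phi(t)\neq0$. The same holds if $U$ has
torsion, because every such $\phi$ is injective on roots of unity.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $d$, the case $d=1$ being (HQ). Let $f,g,h$ be as in
(\ref{fgh}). Fixing an index $n_i$ preserves the hypotheses, so all
coordinate slices of $h$ are rational.

Since $g$ is recognizable, $b$ agrees with an exponential polynomial on
some translate $n_0+\N^d$. The rest of $\N^d$ is covered by finitely many
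coordinate slices. After replacing $n$ by $n_0+n$, we may therefore assume
that $b$ is an exponential polynomial. Next, a series is rational if and
only if its sections along the residue classes modulo an integer $N$ are
rational. Passing to these sections raises the bases of $b$ to the $N$th
power. So we may assume that their coordinates generate a torsion-free
group. Finally, put $y=1/x_d$, multiply $f$ and $h$ by $y^{-1}$, and
rewrite $b$ as a function of the exponents $(m,l)$ of $x^my^l$. Then
$b\cdot h=f$, and $b$ has no zero on $\N^{d-1}\times\Z_{<0}$.

Let $Q\in k[x,y]$ be a denominator of $f$, with irreducible factors $Q_i$.
Let $U$ be generated by the coordinates of the bases of $b$ and the
non-zero coefficients of the $Q_i$. Let $A\subset k$ be a finitely
generated ring containing $U$ and all coefficients of $f$, $h$, $Q$ and
the $p_\chi$. After inverting one element of $A$, every homomorphism
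$\phi:A\to\Qb$ keeps $Q$ and the $p_\chi$ non-zero, maps $f$ to a rational
series, and keeps the $Q_i$ irreducible (Bertini--Noether).

If $\phi$ is injective on $U$, then it preserves the group $\Gamma$
generated by the bases of $b$. It also preserves the subsets
$\Gamma_{ij}$, which are defined by multiplicative relations in $U$.
Proposition \ref{continuation} therefore provides one non-zero polynomial
$D\in A[x,y]$ that serves for all such $\phi$: there is $H_\phi\in\cP$
with
\begin{equation}\label{special}
\phi(b)\cdot\bigl(\phi(h)-H_\phi\bigr)=0\qquad\hbox{and}\qquad
\phi(D)\,H_\phi\in K[y].
\end{equation}

Let $e=(m,l)\in\Z^d$ satisfy $l<0$ and $m_i\ge\deg D$ for all $i$. We
claim that the coefficient $c$ of $Dh$ at $e$ is zero. For each exponent
$e'$ of $D$, the point $e-e'$ lies in $\N^{d-1}\times\Z_{<0}$, so
$b(e-e')\ne0$. If $c\ne0$, choose $\phi$ injective on $U$ and non-zero on
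$c\prod_{e'}b(e-e')$. By (\ref{special}), the series $\phi(h)$ and
$H_\phi$ have the same coefficients at all points $e-e'$. So $\phi(c)$ is
the coefficient of $\phi(D)H_\phi$ at $e$. That coefficient is zero
because $l<0$, a contradiction.

Thus $y^{-\deg D}Dh$ is a power series in $x_1,\dots,x_d$ supported on
finitely many coordinate slices. Each of its slices is a polynomial
combination of finitely many slices of $h$, and hence is rational. By
inclusion--exclusion, $y^{-\deg D}Dh$ is rational. So the power series $h$
is a quotient of polynomials. Its reduced denominator is non-zero at the
origin, because $k[[x_1,\dots,x_d]]$ is faithfully flat over the local
ring of the origin.
\end{proof}

For polynomial $b$ we obtain the theorem of P\'olya and Cantor in any
number of variables. It can be read as a statement about partial
differential equations.

\begin{corollary}
Let $p$ be a polynomial without zeros on $\N^d$, and let
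$h\in\Z[[x_1,\dots,x_d]]$. If $p(x_1\partial_1,\dots,x_d\partial_d)\,h$ is
rational, then $h$ is rational.
\end{corollary}

\section{Binomial denominators}

In this section we prove Theorem \ref{second}. We identify a series with
its coefficient function on $\N^d$, and we write $\odot$ for the termwise
product. A series $u$ is a {\it multiplier} if $u\odot f$ is rational for
every rational $f$. Multipliers are rational, and they form a ring $\cM$
under $\odot$. This ring contains the exponential polynomials, which act
by Euler operators and scalings of the variables. For earlier work on
termwise products in several variables, see \cite{sw}.

\begin{lemma}\label{integral}
If the denominator of $g$ is a product of binomials, then $g$ is integral
over $\cM$.
\end{lemma}

\begin{proof}
We recall the standard structure of weighted vector partition functions;
see \cite{sv} for explicit formulas. A {\it cell} is the intersection of
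$\N^d$, a rational polyhedron, and a coset of a sublattice of finite
index. Consider finite sums of exponential polynomials times indicator
functions of cells. The coefficient function of a polynomial has this
form. Division by $1-\zeta x^\alpha$ replaces a function $u(n)$ by
$\sum_{t\ge0}\zeta^tu(n-t\alpha)$. The $t$ for which $n-t\alpha$ lies in a
given cell form a finite arithmetic progression of fixed difference. On
each of finitely many cells, this progression is empty or its endpoints
are affine functions of $n$. So the sum again has the stated form.

Hence there are finitely many exponential polynomials $b_i$ such that
$\prod_i(b(n)-b_i(n))=0$ for all $n\in\N^d$.
\end{proof}

\begin{lemma}\label{multiplier}
A Pisot divisor that is integral over $\cM$ lies in $\cM$.
\end{lemma}

\begin{proof}
Let $b^t+u_1b^{t-1}+\dots+u_t=0$ be a termwise relation with $u_i\in\cM$
and $t$ minimal. Suppose $t\ge2$, and put
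$u=b^{t-1}+u_1b^{t-2}+\dots+u_{t-1}$. For rational $f$, the series
$u\odot f$ has coefficients in a finitely generated ring, and
$b\odot u\odot f=-u_t\odot f$ is rational. Hence $u\odot f$ is rational.
So $u\in\cM$, and the definition of $u$ is a monic relation of degree
$t-1$. This contradicts the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The if-direction is Theorem \ref{main}. Conversely, let $g$ be a Pisot
divisor. By Lemmas \ref{integral} and \ref{multiplier}, $g\in\cM$. Suppose
that $g$ is not recognizable. Then its reduced denominator has an
irreducible factor $1-\zeta x^\alpha$, where $\alpha$ is primitive and has
two positive coordinates, say $\alpha_1$ and $\alpha_2$.

The set $\cM$ is closed under ordinary multiplication by polynomials,
because $(x_iu)\odot f=x_i\,\bigl(u\odot((f-f|_{x_i=0})/x_i)\bigr)$. So
$\cM$ contains a series $u=P/(1-\zeta x^\alpha)$, where $P$ is a
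polynomial not divisible by the denominator. The support of $u$ lies on
finitely many lines parallel to $\alpha$. On one of them,
$u(n+t\alpha)=c\,\zeta^t$ for large $t$, with $c\ne0$. Choose a polynomial
$p$ that equals $1$ on this line and $0$ on the others.

The function $m\mapsto p(m)\binom{m_1+m_2}{m_1}$ on $\N^d$ defines a
rational series. Its termwise product with $u$ is rational, and therefore
so is
$$\sum_{t\ge0}\binom{n_1+n_2+t(\alpha_1+\alpha_2)}{n_1+t\alpha_1}\,z^t .$$
By Stirling's formula, these coefficients are asymptotic to
$C\rho^tt^{-1/2}$ with $C,\rho>0$. The sum thus grows like
$(1-\rho z)^{-1/2}$ as $z$ increases to $1/\rho$. No rational function
does this.
\end{proof}

Our theorems do not cover divisors whose denominator has a factor that is
not a product of binomials. In example (\ref{counter}), the quotient is
assembled from the rational series $f$ and $-f$ along cells. We do not
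know whether this is the only way in which rationality can fail.

\begin{question}
Let $f$ and $g$ be rational, with all $b(n)\neq0$, and suppose that $h$
has coefficients in a finitely generated ring. Do the coefficients of $h$
agree, outside finitely many hyperplanes, with those of finitely many
rational series on finitely many cells?
\end{question}

\end{document}
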